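\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\depth}{depth}

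\begin{document}
\title{Integrable variational problems and their singular extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-degenerate real-analytic variational problems for the integral curves of an invariant control system on a Lie group, such as a Frenet system of a homogeneous space. Musso and Grant showed that the extremals can be found by quadratures if the Lagrangian is coisotropic. We replace this hypothesis by a necessary and sufficient one: all the extremals, including those with singular momentum, can be found by quadratures if and only if the generic solution of the reduced Euler equation can. If the latter needs $\delta$ nested quadratures, no extremal needs more than $\delta+1$, and this bound is optimal for every $\delta$. The proof rests on a general theorem: no trajectory of an analytic vector field needs more nested quadratures than the generic trajectory.
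\end{abstract}
\subjclass[2020]{Primary 58A30, 37J35; Secondary 53D20, 12H05.}
\maketitle

\section{Introduction}

This paper asks which invariant variational problems for curves in a homogeneous space $G/H$ can be integrated by quadratures. In the formalism of Griffiths \cite{BG,Gr}, the extremals of a non-degenerate invariant Lagrangian are the integral curves of a vector field on a \emph{momentum space} $G\times\cF$. One first solves the \emph{Euler equation} on the phase space $\cF\subset\g^*$, and then a linear system for the Frenet frame. Musso and Grant \cite{MG} proved that both can be solved by quadratures if the Lagrangian is \emph{coisotropic} (see \cite{MN,Ni} for later examples of this kind of integration). Their hypothesis serves two purposes. It confines the solutions of the Euler equation to explicit curves. It also forces every extremal that is not an orbit of a one-parameter group to have \emph{regular} momentum, hence Abelian isotropy algebra. Without it there may be extremals with singular momentum, along which the Frenet system need not be solvable even if the curvatures are algebraic functions.

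We remove the hypothesis for all real-analytic non-degenerate Lagrangians. Call the least number of nested quadratures needed to find a curve its \emph{depth} (Definition~\ref{def:scheme}). We prove that, if the generic solution of the Euler equation has depth $\delta$, then \emph{every} extremal has depth at most $\delta+1$, whatever its momentum. Conversely, if $\delta$ is infinite, almost no extremal can be found by quadratures (Theorem~\ref{thm:main}). The bound $\delta+1$ is attained for every $\delta$. If the Euler equation is integrable in the sense of Liouville, every extremal has depth one, including those on arbitrarily degenerate level sets of the integrals. The coisotropic case is the one in which no integrals are required. As a byproduct, in a complete system of depth one every recurrent trajectory is quasi-periodic. Our methods need analyticity, and the alternative between ``all'' and ``almost none'' is false for smooth Lagrangians. Thus for a coisotropic Lagrangian that is merely smooth we add nothing to \cite{MG}.

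The known extensions of Liouville's theorem to systems with symmetry \cite{GMP,Jo,MF} apply where the first integrals are independent, and our treatment of generic extremals follows them and \cite{MG}. The relation between successive quadratures and the derived series of a given Lie algebra of vector fields goes back to Lie (see \cite{CFGR}). For the remaining extremals we use ideas from the nonlinear Galois theory of Malgrange and Umemura \cite{Ma,Um}, in the form involving frames that is developed in \cite{CD}. Casale \cite{Ca}, extending \cite{MRS}, showed that integrability by quadratures imposes solvability on the Galois groups of the variational equations along a particular solution. Casale and Davy \cite{CD} proved that the size of the Galois groupoid is semicontinuous in algebraic families. The description of generic orbit closures by first integrals is due, in the algebraic case, to Bonnet \cite{Bo}. We also adapt Ziglin's lemma on leading terms \cite{Zi}. Liu, Liu and Zhang \cite{LLZ} recently used that lemma along minimal invariant submanifolds to prove that analytic Liouville integrable flows have zero entropy (see also \cite{CJ}). These works do not integrate the singular trajectories. To our knowledge the semicontinuity of the depth (Theorem~\ref{thm:semi}), which does so, is new.

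In Section~\ref{sec:var} we recall the structure of the momentum space. In Section~\ref{sec:quad} we define the depth, and construct the smallest submanifold that contains a trajectory and is defined by known equations. In Section~\ref{sec:gal} we attach a Lie algebra of formal vector fields to a trajectory. We show that its derived series computes the depth, and deduce that the depth is greatest at generic points. Section~\ref{sec:int} contains the results on variational problems. Two appendices treat the canonical form on frames and the version of Ziglin's lemma that we need.

Null curves in anti-de Sitter $3$-space serve as a running example, with a power of the shifted curvature as Lagrangian. These problems are not coisotropic and have extremals with singular momentum. We show that the quadratic one is integrable, and that those with non-integer rational exponent $p>1$ are not.

\section{Invariant variational problems}\label{sec:var}

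\subsection{The momentum space}
All manifolds and maps are real-analytic unless otherwise stated. Let $G$ be a connected Lie subgroup of a general linear group, with Lie algebra $\g$. By Ado's theorem this is no restriction for local questions. We call $G$ \emph{algebraic} if it is open in its real Zariski closure. Let $\mathbb{A}=P+\mathfrak{a}\subset\g$ be an affine subspace not containing $0$, and fix $\omega\in\g^*$ equal to $1$ on $\mathbb{A}$. An \emph{invariant Lagrangian} is a function $L$ on an open subset of $\mathbb{A}$. It defines the action $\int L(g^{-1}g')\,dt$ on curves with $g^{-1}g'\in\mathbb{A}$.

Consider the $2$-form $\Psi=d\langle\eta;g^{-1}dg\rangle$ on
\[
\{(g,Q,\eta)\in G\times\mathbb{A}\times\g^*:\langle\eta;Q\rangle=L(Q)\}.
\]
The \emph{momentum space} $Y$ is the largest submanifold that has, at each of its points, a tangent vector in $\ker\Psi$ on which $\omega$ does not vanish. The Lagrangian is \emph{non-degenerate} if $Y$ exists and the kernel of $\Psi|_Y$ is a line field on which $\omega\ne0$. We use the following facts about this case \cite[Sections 3 and 4]{MG}.
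\begin{itemize}
\item $Y=G\times\cF$. The \emph{phase space} $\cF$ is immersed in $\g^*$ by $\eta$, and $Q$ defines a map $\cH:\cF\to\mathbb{A}$.
\item For $A,B\in\g$ and $v,w\in T_\eta\cF$, in the left trivialization,
\begin{equation}\label{eq:Psi}
\Psi(A+v,B+w)=\langle v+\ad^*(A)\eta;B\rangle-\langle w;A\rangle .
\end{equation}
\item The kernel of $\Psi|_Y$ is spanned by the \emph{characteristic vector field} $\xi$, whose integral curves satisfy
\begin{equation}\label{eq:euler}
g'=g\,\cH(\eta),\qquad \eta'=\Phi(\eta):=-\ad^*(\cH(\eta))\eta .
\end{equation}
\item The \emph{momentum} $J(g,\eta)=\Ad^*(g)\eta$ is constant along $\xi$.
\end{itemize}
The second equation in \eqref{eq:euler} is the \emph{Euler equation}. By an \emph{extremal} we mean an integral curve of $\xi$; abnormal extremals, which do not depend on $L$, are not considered. From now on $L$ is non-degenerate and $\cF$ is a connected analytic manifold. A disconnected phase space is treated one component at a time.

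Let $r$ be the least dimension of a coadjoint isotropy algebra $\g_\mu$, and call $\mu$ \emph{regular} if $\dim\g_\mu=r$. The regular elements form a non-empty Zariski open set, and their isotropy algebras are Abelian \cite{DV}.

\begin{proposition}\label{prop:reg}
The map $J$ is a submersion wherever $\Phi\neq0$. If $\Phi\not\equiv0$, then $J$ is regular on a dense open subset of $Y$, and $\dim\cF=r+2d+1$ for an integer $d\geq0$.
\end{proposition}

\begin{proof}
Up to $\Ad^*(g)$, the image of $dJ$ is $T_\eta\cF+\ad^*(\g)\eta$. If $B\in\g$ annihilates it, then $B+0\in\ker\Psi=\R\xi$ by \eqref{eq:Psi}, and so $B=0$ when $\Phi(\eta)\ne0$. If $\Phi\not\equiv0$, then $J$ is open on a dense open set, which gives the second claim. At a point with regular momentum and $\Phi\neq0$, the manifold $\cF$ meets the coadjoint orbit transversally in dimension $\dim\cF-r$. This number is odd, since $\dim Y$ is odd and $\dim G-r$ is even.
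\end{proof}

Coisotropic Lagrangians with $\Phi\not\equiv0$ have $d=0$ \cite[Section 4]{MG}.

\begin{remark}\label{rem:leg}
Suppose that $dL$ is a diffeomorphism onto an open subset of $\mathfrak{a}^*$. Then the construction is the usual Legendre transformation. The point $\cH(\eta)$ is determined by $dL_{\cH(\eta)}=\eta|_{\mathfrak a}$, and the function $h(\eta)=\langle\eta;\cH\rangle-L(\cH)$ satisfies $dh=\cH$. The Lagrangian is non-degenerate, $Y$ is the hypersurface $h=0$ of $T^*G$, and $\xi$ is the Hamiltonian field of $h$.
\end{remark}

\subsection{Null curves in anti-de Sitter space}\label{sec:ads}
The group $G=SL(2,\R)\times SL(2,\R)$ acts on anti-de Sitter space $SL(2,\R)$. The Frenet system of null curves $F_+F_-^{-1}$ is (cf.\ \cite{MN,MP})
\[
F_\pm'=F_\pm\begin{pmatrix}0&u_\pm\\1&0\end{pmatrix},\qquad u_+=u,\quad u_-=u-2,
\]
where $u-1$ is the curvature. Take $L_p=u^p/p$ with $p>1$, defined for $u>0$, or for all $u$ if $p=2$. Using the trace form, write $\eta=(\eta_+,\eta_-)$ with $\eta_\pm=\left(\begin{smallmatrix}a_\pm&b_\pm\\y_\pm&-a_\pm\end{smallmatrix}\right)$. By Remark~\ref{rem:leg}, $\cF$ is the connected hypersurface
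\[
h=b_++b_--2y_-+\tfrac{p-1}{p}\,u^p=0,\qquad\text{where } u^{p-1}=y_++y_- ,
\]
and the Euler equation reads
\begin{equation}\label{eq:ads}
y_\pm'=-2a_\pm,\qquad a_\pm'=b_\pm-u_\pm y_\pm,\qquad b_\pm'=2u_\pm a_\pm .
\end{equation}
Here $r=2$ and $d=1$. The surface $\eta_-=0$ is invariant, and the isotropy algebras of its points contain $\mathfrak{sl}(2,\R)$. On it, the conservation of momentum says nothing about $F_-$, which must be found from Hill's equation $\psi''=(u-2)\psi$.

\section{Quadratures}\label{sec:quad}

\subsection{Known functions and depth}
Integration by quadratures is always relative to some given functions.

\begin{definition}
An \emph{algebra of known functions} on a connected manifold $M$ is a countably generated $\R$-algebra $\cK$ of analytic functions with two properties: the differentials of its elements span every cotangent space, and the vector fields preserving it span every tangent space. A germ at $x$ is \emph{known} if it equals $A/B$ with $A,B\in\cK$ and $B(x)\neq0$.
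\end{definition}

Every point has known local coordinates. By Cramer's rule, the partial derivatives of known germs in these coordinates are known. A tensor field is \emph{known} if its components are. On $M\times\R^\nu$ we always use the algebra $\cK[z_1,\dots,z_\nu]$ of polynomials in the additional variables.

\begin{definition}\label{def:scheme}
Let $\gamma$ be the germ at $t_0$ of a curve in $M$. A \emph{scheme} for $\gamma$ consists of a lift $\tilde\gamma(t)=(t,\gamma(t),z(t))$ to $V=\R\times M\times\R^\nu$ and a chain of germs of submanifolds at $\tilde\gamma(t_0)$,
\[
V=S_0\supset S_1\supset\dots\supset S_m=\tilde\gamma .
\]
Each $S_i$ must be the zero set of a submersion $u_i:S_{i-1}\to\R^{p_i}$ whose differential is the restriction of a known vector-valued $1$-form $\alpha_i$ on $V$. The $i$-th step is an \emph{elimination} if $u_i$ is the restriction of a known map, and a \emph{quadrature} otherwise.

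The \emph{depth} of $\gamma$ is the least $\ell\ge1$ for which there is a scheme with at most $\ell$ quadratures. If there is no scheme, the depth is $\infty$. We say that $\gamma$ \emph{can be found by quadratures} if its depth is finite.
\end{definition}

Thus at each step one either solves known equations, or integrates closed forms on the manifold already found and solves the resulting equations. The variables $z$ hold intermediate quantities, so exponentials of integrals and inversions of Abelian integrals are included. It is enough that $u_i$ have constant rank, since redundant components can be discarded.

\subsection{The hull of a trajectory}
Let $X$ be a known vector field, with local flow $\phi_t$. We work in a small connected chart $U\subset\R^n$. After inverting a function that does not vanish on $U$, we may assume that $\cK$ contains the coordinates and the components of $X$, and is stable under partial derivatives. This does not change the known germs.

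For $x\in U$, let $\fp\subset\cK$ be the prime ideal of functions that vanish on the trajectory $\gamma(t)=\phi_t(x)$. Set
\[
\cT(x)=\{v\in T_xU: dF(v)=0\text{ for all }F\in\fp\}.
\]

\begin{lemma}\label{lem:hull}
We have $\phi_{t*}\cT(x)=\cT(\phi_tx)$. There is a germ of submanifold $N$ at $x$, cut out by a known submersion, such that a known germ vanishes on $N$ if and only if it vanishes on $\gamma$. It contains $\gamma$, the field $X$ is tangent to it, and $T_{\gamma(t)}N=\cT(\gamma(t))$ for small $t$.
\end{lemma}

We call $N$ the \emph{hull} of $x$, or of $\gamma$.

\begin{proof}
Clearly $X\fp\subset\fp$. For $F\in\fp$ and $v\in\cT(x)$, the derivatives at $t=0$ of the analytic function $dF(\phi_{t*}v)$ are the numbers $d(X^jF)(v)=0$. This gives one inclusion in the first claim, and reversing time gives the other.

Choose $z_1,\dots,z_c\in\fp$ whose differentials at $x$ form a basis of the annihilator of $\cT(x)$. Complete them to known coordinates $(y,z)$, and put $N=\{z=0\}$. By the first claim, $\cT(\gamma(t))=T_{\gamma(t)}N$ for small $t$. Hence, if a known germ $F$ vanishes on $\gamma$, so does each $\partial F/\partial y_i$. Iterating, $F|_N$ has zero Taylor series at $x$, and so vanishes. The converse holds because $\gamma\subset N$. Finally $Xz_j\in\fp$, so $X$ is tangent to $N$.
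\end{proof}

\begin{lemma}\label{lem:lift}
Let $\tilde X$ be a known vector field on an open subset of $U\times\R^\nu$ that projects to $X$, and let $\tilde x$ lie over $x$. Then the projection maps $\cT(\tilde x)$ onto $\cT(x)$.
\end{lemma}

\begin{proof}
It clearly maps $\cT(\tilde x)$ into $\cT(x)$. Let $(\gamma(t),w(t))$ be the trajectory of $\tilde x$. Let $\kk$ be the field of meromorphic germs in $t$ generated by the restrictions of known germs to $\gamma$. By Lemma~\ref{lem:hull}, each $\partial/\partial y_i$ induces a derivation of $\kk$. In characteristic zero it extends to a derivation $D_i$ of $\kk(w_1,\dots,w_\nu)$.

Apply $D_i$ to a relation $F(\gamma(t),w(t))=0$, where $F$ is a polynomial over $\cK$. This shows that $dF$ annihilates the vector $(\partial/\partial y_i,D_iw(t))$ whenever $t$ is not a pole. So the projection is onto at all small $t\neq0$. By Lemma~\ref{lem:hull} it is also onto at $t=0$.
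\end{proof}

\section{The Galois algebra of a trajectory}\label{sec:gal}

\subsection{Jets of the flow}
Let $\cJ^k$ be the space of $k$-jets at $0$ of maps $\chi:\R^n\to U$. It is the product of $U$ and a vector space with coordinates $\chi_I=\partial^I\chi(0)$, $1\le|I|\le k$, so it has an algebra of known functions. Composition with $\phi_t$ is a flow on $\cJ^k$. Its generator is known, and we again call it $X$.

The tangent spaces of $\cJ^k$ are identified with the space $\fv_k$ of $k$-jets of vector fields at $0$. Let $e_x$ be the jet of the translation $s\mapsto x+s$, by which we identify vector fields at $x$ with vector fields at $0$. Invertible jets are called \emph{frames}. The frames in $\cJ^{k+1}$ carry the canonical $\fv_k$-valued form $\Theta_k$ of Appendix~\ref{app:frames}, which is known.

\begin{definition}
Put $\fl_k(x)=\cT(e_x)\subset\fv_k$, computed in $\cJ^k$. By Lemma~\ref{lem:lift} the truncations $\fl_{k+1}(x)\to\fl_k(x)$ are onto, and $\fl_0(x)=\cT(x)$. The inverse limit $\fl(x)$, a space of formal vector fields at $x$, is the \emph{Galois algebra} of the trajectory at $x$.
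\end{definition}

\begin{lemma}\label{lem:gal}
\begin{enumerate}
\item If $p=j^{k+1}\chi$ is a frame over $x$, then $\Theta_k(\cT(p))=j^k\chi^*\fl(x)$. Moreover $\fl(\phi_tx)=\phi_{t*}\fl(x)$.
\item The form $\Theta_k$ maps each tangent space of the hull of $e_x$ in $\cJ^{k+1}$ onto $\fl_k(x)$.
\item $\fl(x)$ is a Lie algebra.
\item Let $\Sigma$ be any germ of submanifold at $x$ to which $X$ is tangent. Let $\tau$ be a known differential form, possibly of degree zero, such that $L_X\tau$ pulls back to zero on $\Sigma$. Then $L_\zeta\tau$ pulls back to zero on $\Sigma$ for all $\zeta\in\fl(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $e_x$ the form $\Theta_k$ is the truncation $\fv_{k+1}\to\fv_k$, so the formula holds for $p=e_x$. Right composition with a fixed germ of diffeomorphism of $(\R^n,0)$ is linear in the $\chi_I$ and commutes with the flow. It therefore preserves the spaces $\cT$, and \eqref{eq:equiv} gives the formula for all $p$. For the second statement take $p=\phi_t(e_x)$ and use the invariance of $\Theta_k$ under the flow.

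(2) By Lemma~\ref{lem:hull} and the same invariance, the claim holds along the trajectory of $e_x$. The inclusion of the image in $\fl_k(x)$ amounts to the vanishing of known functions, so it holds on the hull. Surjectivity is an open condition.

(3) On the hull, $\Theta_{k-1}$ takes values in $\fl_{k-1}$, and hence so does $d\Theta_{k-1}$. By (2) and \eqref{eq:structure}, $[\fl_k,\fl_k]\subset\fl_{k-1}$.

(4) Let $\iota$ be a parametrization of $\Sigma-x$ with $\iota(0)=0$. Each Taylor coefficient at $0$ of $(\chi\circ\iota)^*\tau$ is a known function on some $\cJ^k$. By hypothesis it is constant along the trajectory of $e_x$, so its derivative in the direction $\zeta$ vanishes at $e_x$. That derivative is the corresponding coefficient of the pull-back of $L_\zeta\tau$.
\end{proof}

\subsection{A criterion for the depth}
Write $\fl^{(0)}=\fl$ and $\fl^{(i+1)}=[\fl^{(i)},\fl^{(i)}]$.

\begin{thm}\label{thm:crit}
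Let $\ell\geq1$. The germ at $t=0$ of $\gamma(t)=\phi_t(x)$ has depth at most $\ell$ if and only if every element of $\fl(x)^{(\ell)}$ vanishes at $x$. In particular, the depth is constant along a trajectory. If the depth is one, there is a scheme whose only quadrature has $\dim\cT(x)$ components.
\end{thm}

\begin{proof}
\emph{Sufficiency.} Let $\fd_i\subset\fv_{\ell-i}$ be the space of $(\ell-i)$-jets of elements of $\fl^{(i)}$. Then $\fd_0=\fl_\ell$ and $\fd_{i+1}=[\fd_i,\fd_i]$, and the hypothesis is $\fd_\ell=0$. Let $Z$ be the hull of $e_x$ in $\cJ^{\ell+1}$. Since $\Theta_\ell(X)$ is a known first integral, it is a constant $c\in\fl_\ell$ on $Z$. By \eqref{eq:structure} and Cartan's formula, on $Z$ we have
\[
[c,\Theta_\ell]=i_Xd\Theta_{\ell-1}=L_X\Theta_{\ell-1}=0 .
\]
Hence the known forms $\vartheta_j=\Theta_j-\Theta_j(X)\,dt$, $j\le\ell$, also satisfy \eqref{eq:structure} on $\R\times Z$. They vanish on the graph of the trajectory of $e_x$, and $\vartheta_\ell$ maps each tangent space of $\R\times Z$ onto $\fl_\ell$.

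An elimination gives $S^0=\R\times Z$. Suppose that we have found $S^i\subset S^0$, containing that graph, whose tangent spaces are defined in $TS^0$ by the conditions $\vartheta_{\ell-j}\in\fd_j$ for $j\leq i$. On $S^i$ the form $\vartheta_{\ell-i-1}\bmod\fd_{i+1}$ is closed, because
\[
d\vartheta_{\ell-i-1}(u,v)=[\vartheta_{\ell-i}(u),\vartheta_{\ell-i}(v)]\in\fd_{i+1}.
\]
It has constant rank, because $\vartheta_\ell$ maps each tangent space of $S^i$ onto one fixed subspace of $\fl_\ell$. Let $S^{i+1}$ be the level set of a primitive through $(0,e_x)$.

After $\ell$ quadratures we have $\vartheta_0=0$ on $S^\ell$. This says that the base point $\chi(0)$ satisfies $d\chi(0)=X\,dt$, so $\chi(0)=\gamma(t)$ on $S^\ell$. Some of the $\chi_I$, together with $t$, are coordinates on $S^\ell$. Fixing their values is a last elimination, which leaves a lift of $\gamma$. If $\ell=1$, the only quadrature is that of $\vartheta_0$, which takes values in $\cT(x)$.

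\emph{Necessity.} Take a scheme with at most $\ell$ quadratures. The common kernel of the $\alpha_i$ is spanned by a known vector field on which $dt=1$. Let $b$ be its $z$-component. Then
\[
\tilde X=\partial_t+X+b\cdot\partial_z
\]
is known, projects to $X$, and has $\tilde\gamma$ as a trajectory. Let $\Sigma_0$ be the hull of $\tilde\gamma$, and $\tilde\fl$ its Galois algebra. The functions $\alpha_i(\tilde X)$ vanish on $\tilde\gamma$, hence on $\Sigma_0$.

By Lemma~\ref{lem:gal}(1) we may move the base point slightly along $\tilde\gamma$. We may therefore assume that each $(\alpha_1,\dots,\alpha_i)|_{T\Sigma_0}$ has there the greatest rank that it attains on $\tilde\gamma$. The larger minors are known functions vanishing on $\tilde\gamma$, so these ranks are constant on $\Sigma_0$. By induction, $u_i$ has constant rank on $\Sigma_{i-1}$, and its zero set $\Sigma_i=\Sigma_0\cap S_i$ is a submanifold to which $\tilde X$ is tangent. We have $\Sigma_m=\tilde\gamma$. If the $i$-th step is an elimination, then $\Sigma_i=\Sigma_{i-1}$ by Lemma~\ref{lem:hull}.

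Apply Lemma~\ref{lem:gal}(4) to the equations of $\Sigma_0$. It shows that $\tilde\fl$ is tangent to $\Sigma_0$. Next apply it to $\alpha_i$ on $\Sigma_{i-1}$, where $\alpha_i=du_i$ and $\tilde Xu_i=0$. If $\zeta,\zeta'\in\tilde\fl$ are tangent to $\Sigma_{i-1}$, it shows that $\zeta u_i$ and $\zeta'u_i$ are constant on $\Sigma_{i-1}$. So $[\zeta,\zeta']u_i=0$ there, and $[\zeta,\zeta']$ is tangent to $\Sigma_i$. By induction, $\tilde\fl^{(\ell)}$ is tangent to $\tilde\gamma$. The same argument with $dt$ on $V$ shows that $\tilde\fl^{(1)}$ annihilates $t$. Therefore $\tilde\fl^{(\ell)}$ vanishes at the base point.

It remains to descend to $M$. The $M$-component of the flow of $\tilde X$ does not depend on the initial values of $(t,z)$. This gives linear relations among its jets, which say that the elements of $\tilde\fl$ project to formal vector fields on $M$. The map from the jet space of $V$ to that of $M$ forgets polynomial variables and intertwines the flows. By Lemma~\ref{lem:lift}, it maps $\tilde\fl_\ell$ onto $\fl_\ell$. The value at a point of an $\ell$-fold iterated bracket depends only on the $\ell$-jets of its entries. So $\fl^{(\ell)}$ vanishes at $x$.
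\end{proof}

\subsection{Generic and special trajectories}

\begin{thm}\label{thm:semi}
Let $X$ be a known vector field on a connected manifold $M$. There is a number $\depth(X)\in\{1,2,\dots,\infty\}$ such that every trajectory has depth at most $\depth(X)$. Equality holds for all initial points outside a meagre set of measure zero.
\end{thm}

\begin{proof}
It suffices to prove this in a chart $U$. Indeed, the numbers attached to overlapping charts must then agree, and countably many charts cover $M$.

Choose a countable subring $\cK_0$ that contains $\mathbb Q$, the coordinates and the components of $X$, is stable under partial derivatives, and spans $\cK$ over $\R$. Call a point \emph{generic} if no non-zero element of $\cK_0$ vanishes at it. The other points form a meagre null set. We must show that, if the trajectory through a generic point $x_1$ has finite depth $\ell$, then every trajectory has depth at most $\ell$.

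We work on $\cJ^{\ell+1}$. Let $E$ be the field of fractions of the countable ring $\cK_0[\chi_I]$, and $C\subset E$ the subfield of first integrals of $X$. Choose a maximal family $f=(f_1,\dots,f_q)$ in $C$ with $df_1\wedge\dots\wedge df_q\not\equiv0$. Choose a frame $p_1$ over $x_1$ at which no non-zero element of $\cK_0[\chi_I]$ vanishes. Then every non-zero element of $E$ is analytic and non-zero at $p_1$.

\emph{Step 1: $\ker df(p_1)\subset\cT(p_1)$.} Let $F\in\cK[\chi_I]$ vanish on the trajectory of $p_1$. It is a real linear combination of elements of $E$. So we can write $F=\sum b_jF_j$, where the $F_j\in E$ are linearly independent over $C$, and the $b_j$ are real linear combinations of elements of $C$. The Wronskian $\det(X^sF_j)$ is a non-zero element of $E$, so it does not vanish at $p_1$. The equations $0=X^sF(p_1)=\sum b_j(p_1)\,X^sF_j(p_1)$ then give $b_j(p_1)=0$. Hence $dF=\sum F_j\,db_j$ at $p_1$. By the maximality of $f$, this is a combination of the $df_i$.

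\emph{Step 2: an identity.} Define $w_0(\zeta)=\zeta$, and let $w_{i+1}$ be the bracket of two copies of $w_i$ in separate variables. At a frame $p$, consider the multilinear map
\[
W_p(v_1,\dots,v_{2^\ell})=w_\ell\big(\Theta_\ell(v_1),\dots,\Theta_\ell(v_{2^\ell})\big)\in\fv_0 .
\]
By Lemma~\ref{lem:gal}(1) and Theorem~\ref{thm:crit}, the trajectory under $p$ has depth at most $\ell$ if and only if $W_p$ vanishes on $\cT(p)$. So Step 1 shows that $W_{p_1}$ vanishes on $\ker df(p_1)$. Take a basis of $\ker df$ with components in $E$. The values of $W$ on this basis have components in $E$ and vanish at $p_1$, so they vanish identically. Thus $W_p$ vanishes on $\ker df(p)$ for all $p$ in a dense open set.

\emph{Step 3: passage to the limit.} Let $p$ be any frame, and apply Lemma~\ref{lem:ziglin} to $f$ at $p$. The resulting family $f'$ has the same kernel as $f$ on a dense open set. By continuity, $W$ vanishes on $\ker df'$ wherever $f'$ is an analytic submersion. The lemma gives a point $p'$ on the trajectory of $p$ such that $\cT(p')$ is contained in a limit of these kernels. Therefore $W_{p'}$ vanishes on $\cT(p')$, and the trajectory under $p$ has depth at most $\ell$.
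\end{proof}

\section{Integrability by quadratures}\label{sec:int}

\subsection{The main theorem}
We return to a non-degenerate Lagrangian. On $G$, the known functions are the polynomials in the entries of $g$ and $g^{-1}$. On $\cF$, we fix any algebra of known functions containing the components of $\eta$ and $\cH$. For example, one may take the algebra generated by these components and their successive derivatives along the orthogonal projections to $T\cF$ of the constant vector fields of $\g^*$. Further functions, such as first integrals, may be adjoined together with their derivatives. The two algebras generate the known functions on $Y$. Then $\Phi$, $\xi$ and $J$ are known.

\begin{proposition}\label{prop:rec}
Let $\Gamma=(g,\eta)$ be an extremal with momentum $\mu$.
\begin{enumerate}
\item If $\g_\mu$ is Abelian, then $\depth\Gamma\le\depth\eta+1$.
\item If $\eta$ is constant, then $\depth\Gamma=1$.
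\item We have $\depth\eta\le\depth\Gamma+1$, and $\depth\eta\le\depth\Gamma$ if $G$ is algebraic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is the reconstruction procedure of \cite[Section 5]{MG}. A scheme for $\eta$, multiplied by $G$, ends with the product of a curve and $G$. Write its points as $(t,\hat g)$, with $\hat g=a\,g(t)$ and $a\in G$. There $J=\Ad^*(a)\mu$ has constant rank, and the elimination $J=\mu$ imposes $a\in G_\mu$. On the resulting manifold the known form
\[
d\hat g\,\hat g^{-1}-\Ad(\hat g)\cH\,dt=da\,a^{-1}
\]
is closed, since $\g_\mu$ is Abelian. One quadrature imposes $a=1$.

(2) Here $g(t)=g_0\exp(tA)$ with $A=\cH(\eta)$. Let $\mathfrak z$ be the centralizer of $A$. The known equations $\Ad(g_0^{-1}\hat g)|_{\mathfrak z}=\mathrm{id}$ have constant rank. They define a coset of a subgroup whose Lie algebra is the centre of $\mathfrak z$, which contains $A$. After this elimination, $\hat g^{-1}d\hat g-A\,dt$ is closed.

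(3) Regard the entries of $g$ as auxiliary variables. An elimination cuts out the Zariski closure $\bar G$ of $G$. If $G$ is not algebraic, we use Chevalley's theorem that $[\bar\g,\bar\g]\subset\g$ \cite[\S7.9]{Bor}. It shows that $g^{-1}dg\bmod\g$ is closed on $\bar G$, so one quadrature cuts out $G$. Continuing with a scheme for $\Gamma$, we obtain a scheme for $\eta$.
\end{proof}

\begin{thm}\label{thm:main}
Let $L$ be a non-degenerate analytic invariant Lagrangian with connected phase space. Let $\delta=\depth(\Phi)$ be the depth of the generic solution of its Euler equation.
\begin{enumerate}
\item Every extremal has depth at most $\delta+1$.
\item Almost every extremal has depth at least $\delta-1$, and at least $\delta$ if $G$ is algebraic.
\item All the extremals can be found by quadratures if and only if the solutions of the Euler equation through a set of positive measure can. Otherwise, the extremals that can be found by quadratures fill a meagre subset of $Y$ of measure zero.
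\end{enumerate}
\end{thm}

\begin{proof}
If $\Phi\equiv0$, everything follows from Proposition~\ref{prop:rec}(2). Otherwise, by Proposition~\ref{prop:reg}, the extremals through a dense open subset of $Y$ have regular momentum. By Proposition~\ref{prop:rec}(1) they have depth at most $\delta+1$. Theorem~\ref{thm:semi}, applied to $\xi$, extends this bound to all extremals, which proves (1). Part (2) follows from Proposition~\ref{prop:rec}(3) and Theorem~\ref{thm:semi} applied to $\Phi$. The latter also shows that the condition on the Euler equation in (3) means $\delta<\infty$. So (3) follows from (1), (2) and Theorem~\ref{thm:semi}.
\end{proof}

\subsection{Liouville integrable Lagrangians}
Suppose that $\Phi\not\equiv0$, and let $d$ be as in Proposition~\ref{prop:reg}.

\begin{definition}
The Lagrangian is \emph{Liouville integrable} if, over some non-empty open subset of $\cF$, there are known functions $f_1,\dots,f_d$ and known $G$-invariant vector fields $\xi_1,\dots,\xi_d$ on $Y$ such that
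\begin{itemize}
\item $(J,f_1,\dots,f_d)$ is a submersion;
\item $i_{\xi_a}\Psi=df_a$ and $\xi_af_b=0$;
\item the fields $\xi,\xi_1,\dots,\xi_d$ commute.
\end{itemize}
\end{definition}

Coisotropic Lagrangians satisfy this with $d=0$. In the setting of Remark~\ref{rem:leg}, it is enough to have $d$ known functions on $\g^*$ that Poisson commute with $h$ and with each other, and are independent on the intersection of $\cF$ with a generic orbit.

\begin{corollary}\label{cor:liouville}
Every extremal of a Liouville integrable Lagrangian has depth one. It is found by inverting at most $r+d+1$ simultaneous primitives of closed forms.
\end{corollary}

\begin{proof}
We have $\xi f_a=\Psi(\xi_a,\xi)=0$. Let $S$ be a level set of $(J,f)$ in the given open set, with regular momentum $\mu$. It has dimension $r+d+1$. The fundamental field $B^\sharp$ of $B\in\g$ satisfies $i_{B^\sharp}\Psi=-d\langle J;B\rangle$. Since $B^\sharp f_a=0$, it follows that $\xi_aJ=0$. So the fields $\xi$, $\xi_a$ and $B^\sharp$, for $B$ in a basis of $\g_\mu$, are tangent to $S$. They commute, and contraction with $\Psi$ shows that they are independent. The dual coframe $\alpha$ on $S$ is therefore closed, and it is the restriction of a known form. One quadrature of $\alpha-\alpha(\xi)\,dt$ gives the extremals on $S$.

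Thus the depth is one on an open set, and hence everywhere by Theorem~\ref{thm:semi}. The functions $(J,f)$ are quotients of elements of $\cK$, so they extend to meromorphic first integrals on $Y$. By Lemma~\ref{lem:ziglin}, every hull has dimension at most $r+d+1$. The last statement of Theorem~\ref{thm:crit} completes the proof.
\end{proof}

In \cite[Section 5]{MG} the flow is linearized on the fibres over complete momenta. The next result is a counterpart that needs no regularity.

\begin{thm}\label{thm:rec}
Let $\gamma$ be a trajectory of depth one of a known vector field $X$. Suppose that the trajectories through the points of its hull are defined for all time. If $\gamma(t_j)\to\gamma(0)$ for some sequence $t_j\to\infty$, then $\gamma$ is quasi-periodic, that is, the image of a line in a torus under a smooth map.
\end{thm}

\begin{proof}
Enlarging $\cK$ can only lower the depth and shrink the hull, so we may assume that $X\cK\subset\cK$. Let $x=\gamma(0)$, let $N$ be its hull, and let $e=\dim N$, which we may take to be positive. The flow lifts to the bundle of $e$-tuples $(v_1,\dots,v_e)$ of tangent vectors to $M$. On this bundle we use the algebra generated by the functions $F$ and $dF(v_i)$, $F\in\cK$. Let $p$ be a basis of $\cT(x)$. Let $Z$ be the common zero set of the functions in this algebra that vanish on the trajectory of $p$. Then $Z$ is invariant under the flow, and near $p$ it is the hull of $p$.

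By Lemma~\ref{lem:lift}, $\cT(p)$ consists of the vectors $(\zeta(x),D\zeta(x)p)$ with $\zeta\in\fl(x)$. Suppose that $\zeta(x)=0$. For $\zeta'\in\fl(x)$, Theorem~\ref{thm:crit} gives $D\zeta(x)\zeta'(x)=[\zeta',\zeta](x)=0$, so $D\zeta(x)p=0$. Hence, near $p$, the set $Z$ is the graph of a frame field $\sigma$ on $N$.

Let $H=\{a\in GL(e,\R):pa\in Z\}$, a Zariski closed set. If $a\in H$, the trajectory of $pa$ lies in $Z$, and so $Za\subset Z$. Thus $H$ is closed under products. The chain $H\supset Ha\supset Ha^2\supset\cdots$ stabilizes, so $H$ is a group. Its identity is isolated, so it is finite.

For large $j$, the point $\gamma(t_j)$ lies in $N$ and $\phi_{t_j*}p$ is a basis of the tangent space of $N$ there. By the invariance of $Z$, it lies in $\sigma(\gamma(t_j))H$. So the $\omega$-limit set of $p$ contains $pa$ for some $a\in H$. It then contains $pa^m$ for all $m\geq1$, and hence $p$ itself.

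Let $\hat N$ be the union of the trajectories through a small connected neighbourhood of $p$ in $Z$. It is a connected $e$-manifold, open in $Z$, and the projection $\hat N\to M$ is an immersion. Each point of $\hat N$ is a basis of the image of its tangent space. Declaring these bases orthonormal gives a Riemannian metric for which the flow consists of isometries. The isometry group is a Lie group acting properly \cite{KN}. A one-parameter subgroup of a Lie group is either a closed embedded line or dense in a torus. The recurrence of $p$ excludes the first case, and the orbit of $p$ under the torus gives the required map.
\end{proof}

In particular, if $L$ is Liouville integrable and $\Phi$ is complete, then every recurrent extremal is quasi-periodic.

\begin{remark}
The proof of Corollary~\ref{cor:liouville} applies to any analytic Liouville integrable Hamiltonian system on a connected manifold, once the symplectic form and the integrals are declared known. So all its trajectories have depth one, and on a compact energy level all the recurrent ones are quasi-periodic. By Poincar\'e recurrence and the variational principle, this implies the vanishing of the topological entropy proved in \cite{CJ,LLZ}.
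\end{remark}

\subsection{Optimality}
Lower bounds for the depth come from the following lemma.

\begin{lemma}\label{lem:lower}
Let $A(s)$ be a rational $\g$-valued function on an interval $I$. On $I\times G$, with polynomials as known functions, let $X=\partial_s+gA(s)$ and $\theta=dg\,g^{-1}-\Ad(g)A\,ds$. Then $\mathfrak s=\theta(\cT(x))$ is a subalgebra of $\g$. The depth of the trajectory through $x$ is at least the derived length of $\mathfrak s$.
\end{lemma}

\begin{proof}
If $g_1(s)$ is a solution and $a=g\,g_1(s)^{-1}$, then $Xa=0$ and $\theta=da\,a^{-1}$. So $L_X\theta=0$ and $d\theta(u,v)=[\theta(u),\theta(v)]$. By Lemma~\ref{lem:gal}(4), $L_\zeta\theta=0$ for $\zeta\in\fl(x)$. It follows that $\theta([\zeta,\zeta'])=d\theta(\zeta,\zeta')$ for $\zeta,\zeta'\in\fl(x)$. Thus $\zeta\mapsto\theta_x(\zeta)$ is a homomorphism onto $\mathfrak s$, and Theorem~\ref{thm:crit} applies.
\end{proof}

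\begin{proposition}\label{prop:sharp}
For every $\delta\geq1$ there is a non-degenerate rational Lagrangian on a unipotent group for which $\depth(\Phi)=\delta$ and $\depth(\xi)=\delta+1$.
\end{proposition}

\begin{proof}
Let $m=2^\delta$. Let $\fn$ be the algebra of strictly upper triangular matrices of size $m+1$, with superdiagonal generators $E_1,\dots,E_m$. Then $\fn^{(\delta)}$ is its centre, spanned by the corner entry, and its derived length is $\delta+1$. Let $\mathfrak b$ have basis $P,B_1,\dots,B_m,C$, the only non-zero brackets being $[P,B_i]=C$. Take $G$ unipotent with $\g=\fn\oplus\mathfrak b$, and
\[
L\Big(P+\sum(k_iE_i+l_iB_i)\Big)=\sum l_i/k_i,\qquad k_i>0 .
\]
Remark~\ref{rem:leg} applies. With $x_i=\langle\eta;B_i\rangle$, we find
\[
k_i=1/x_i,\qquad h=\langle\eta;P\rangle+\sum\langle\eta;E_i\rangle/x_i .
\]
So $\cF$ is a connected rational graph, and we take rational known functions on it.

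Along a solution of the Euler equation, $\langle\eta;C\rangle$ is constant and $x_i'=\langle\eta;C\rangle$. The restriction $\eta|_{\fn}$ is $\Ad^*(n(t)^{-1})\eta(0)|_\fn$, where
\[
n'=n\sum E_i/x_i(t),\qquad n(0)=1.
\]
Let $\theta$ be the form of Lemma~\ref{lem:lower} for this equation. On a manifold where $\theta$ takes values in $\fn^{(j-1)}$, the form $\theta\bmod\fn^{(j)}$ is closed. So $\delta$ quadratures determine $n(t)$ modulo the centre. This determines $\eta|_\fn$, and $h=0$ gives $\langle\eta;P\rangle$. Hence $\depth(\Phi)\le\delta$.

Now take an extremal with $\eta|_\fn=0$ and $x_i=t+i$. The superdiagonal entries of $n(t)$ are the functions $\log(1+t/i)$, which are algebraically independent over $\R(t)$. By Lemma~\ref{lem:lift}, the algebra $\mathfrak s$ of Lemma~\ref{lem:lower} maps onto $\fn/[\fn,\fn]$, and therefore equals $\fn$. A scheme for the extremal gives one for $(t,n(t))$ with the same number of quadratures, the other coordinates being auxiliary variables. Hence $\depth(\xi)\geq\delta+1$. By Theorem~\ref{thm:main}(1), both inequalities are equalities.
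\end{proof}

\subsection{Null curves in anti-de Sitter space}
We return to the Lagrangians $L_p$ of Section~\ref{sec:ads}.

\medskip\noindent\textbf{The case $p=2$.}
Here $u=y_++y_-$. Differentiation using \eqref{eq:ads} shows that
\[
f=a_+a_-+\tfrac12(b_+y_-+b_-y_+)-2b_+-uy_+
\]
is a first integral on all of $\g^*$. The Casimir functions are $C_\pm=a_\pm^2+b_\pm y_\pm$. At the point of $\cF$ where $a_\pm=1$ and $b_\pm=y_\pm=0$, we have
\[
dC_\pm=2\,da_\pm,\qquad dh=db_++db_--2\,dy_-,\qquad df=da_++da_--2\,db_+ .
\]
These are independent, so $L_2$ is Liouville integrable. By Corollary~\ref{cor:liouville}, all its extremals have depth one. On the singular surface $\eta_-=0$ we find $u''=3u^2$, so that Hill's equation becomes a Lam\'e equation of index one. The corollary thus accounts for its classical solvability, due to Hermite (see \cite{MP} for Lam\'e equations in this geometry).

\medskip\noindent\textbf{The case $p\in\mathbb Q\setminus\mathbb Z$.}
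Write $u=w^n$, where $n$ is the denominator of $p$. Then $(w,y_-,a_+,a_-,b_-)$ are coordinates on $\cF$. As known functions we take the polynomials in these coordinates and $1/w$. The Euler equation has the algebraic solution
\[
\eta_-=0,\qquad u=\frac{p(p-1)}{t^2},\qquad y_+=u^{p-1},\qquad a_+=\frac{(p-1)\,y_+}{t},\qquad b_+=-\frac{(p-1)^2y_+}{t^2},
\]
which satisfies $h=0$. Along it, Hill's equation is
\[
\psi''=\Big(\frac{p(p-1)}{t^2}-2\Big)\psi ,
\]
the normal form of Bessel's equation of order $p-\frac12$. Since $p\notin\mathbb Z$, its differential Galois group over $\mathbb C(t)$ is $SL(2,\mathbb C)$ \cite{Ko}. So $\det F_-=1$ generates all polynomial relations among $t$ and the entries of $F_-$. Lemma~\ref{lem:lower} then applies with $\mathfrak s=\mathfrak{sl}(2,\R)$, and $(t,F_-(t))$ has infinite depth. As in Proposition~\ref{prop:sharp}, so does the extremal.

By Theorem~\ref{thm:main}, almost no extremal of $L_p$, and almost no solution of its Euler equation, can be found by quadratures. Hence the conclusion of \cite{MG} already fails for $d=1$. The example also shows that Theorem~\ref{thm:main} has no version for a single extremal: the hypothesis must concern the generic solution of the Euler equation.

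\begin{remark}
Take a smooth function $L(u)$ with $L''>0$ that equals $L_2$ on one interval and $L_{3/2}$ on another. It is non-degenerate, with connected phase space. Depth is a local notion, so the extremals have depth one on one open set and almost all have infinite depth on another. Thus Theorem~\ref{thm:main}(3) fails for smooth Lagrangians.
\end{remark}

\appendix

\section{The canonical form on frames}\label{app:frames}
Let $j^{k+1}\chi$ be a frame, and let $\dot\chi$ be a tangent vector to $\cJ^{k+1}$ at it. The classical \emph{canonical form} is
\[
\Theta_k(\dot\chi)=j^k_0\big((D\chi)^{-1}\dot\chi\big)\in\fv_k .
\]
Its coefficients are rational functions of the $\chi_I$ over $\mathbb Q$, and its truncations are the forms $\Theta_j$ with $j<k$. It is invariant under $\chi\mapsto\phi\circ\chi$ for every local diffeomorphism $\phi$. For a germ $\rho$ of diffeomorphism of $(\R^n,0)$,
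\begin{equation}\label{eq:equiv}
\Theta_k(\dot\chi\circ\rho)=\rho^*\Theta_k(\dot\chi).
\end{equation}
The bracket of vector fields induces a map $\fv_k\times\fv_k\to\fv_{k-1}$, and
\begin{equation}\label{eq:structure}
d\Theta_{k-1}(u,v)=[\Theta_k(u),\Theta_k(v)].
\end{equation}
To see this, write $d\chi=\sum_i\partial_i\chi\;\Theta^i$ as an identity of formal series, and apply $d$. The terms containing $\partial_i\partial_j\chi$ cancel by symmetry. What remains is $d\Theta^j=\sum_i\Theta^i\wedge\partial_i\Theta^j$.

\section{Ziglin's lemma along a hull}\label{app:ziglin}
The replacement procedure below is that of \cite{Zi} (compare \cite{LLZ}). We need its consequence for the limiting position of the level sets.

\begin{lemma}\label{lem:ziglin}
Let $X$ be a known vector field near $x$. Let $f_1,\dots,f_q$ be quotients of known germs at $x$, with $Xf_i=0$ and $df_1\wedge\dots\wedge df_q\not\equiv0$. Then there are real polynomials $f_1',\dots,f_q'$ in the $f_i$, a point $x'=\phi_t(x)$ arbitrarily close to $x$, and points $x_\epsilon\to x'$ such that
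\begin{itemize}
\item $f'=(f'_1,\dots,f'_q)$ is an analytic submersion at $x_\epsilon$;
\item $\ker df'(x_\epsilon)$ converges to a subspace containing $\cT(x')$.
\end{itemize}
In particular, the hull of $x$ has codimension at least $q$.
\end{lemma}

\begin{proof}
Take known coordinates $(y,z)$ in which the hull is $N=\{z=0\}$. Let $\kk$ be the field of fractions of the ring of restrictions to $N$ of known germs. By Lemma~\ref{lem:hull}, a non-zero element of $\kk$ does not vanish identically on the trajectory $\gamma$ of $x$. It follows that the first integrals of $X$ in $\kk$ are the real constants.

A non-zero known germ $F$ has a Taylor series in $z$ with coefficients in $\kk$. Let $v(F)$ be its order, and $F^\circ\in\kk[z]$ its leading homogeneous term. Extend both notions multiplicatively to quotients. Extend $v$ to forms by giving $dy_i$ weight $0$ and $dz_j$ weight $1$, so that $v(dF)\geq v(F)$. Under the rescaling $z\mapsto\epsilon z$, the field $X$ tends to its linearization $X^\circ$ along $N$. This is a derivation of $\kk(z)$ that agrees with $X$ on $\kk$, and $X^\circ f_i^\circ=0$.

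We claim that we can arrange for the $f_i^\circ$ to be algebraically independent over $\kk$. Consider the integer
\[
\kappa=v(df_1\wedge\dots\wedge df_q)-\sum v(f_i)\geq0 .
\]
Suppose that there is a relation over $\kk$. Expanding its coefficients in a basis $\lambda_j$ of their real span, write it as $\sum\lambda_jP_j(f^\circ)=0$, with non-zero real polynomials $P_j$. The Wronskian of the $\lambda_j$ is non-zero. Applying powers of $X^\circ$, we therefore get $P_j(f^\circ)=0$.

Give the $i$-th variable weight $v(f_i)$. The weighted homogeneous components of a real relation are again relations. Choose a non-zero weighted homogeneous real relation $P$ of least ordinary degree, and let $w$ be its weight. Choose $j$ with $\partial_jP\neq0$. By minimality $\partial_jP(f^\circ)\ne0$, so
\[
v(\partial_jP(f))=w-v(f_j),\qquad v(P(f))>w .
\]
Replacing $f_j$ by $P(f)$ multiplies $df_1\wedge\dots\wedge df_q$ by $\partial_jP(f)\not\equiv 0$. It therefore strictly decreases $\kappa$. After finitely many replacements we reach a family $f'$ with independent leading terms, as claimed.

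Independence over $\kk$ means that the differentials $d_zf_i'^\circ$ in the variables $z$ are independent over $\kk(z)$. Write $\gamma(t)=(y(t),0)$. We can choose a small $t$ and a vector $z_*$ such that, at $(y(t),z_*)$, these differentials are defined and independent, and the leading terms of the denominators of the $f'_i$ do not vanish. Put $x'=\gamma(t)$ and $x_\epsilon=(y(t),\epsilon z_*)$. At $x_\epsilon$, with $v_i=v(f_i')$,
\[
\partial_yf_i'=O(\epsilon^{v_i}),\qquad \partial_zf_i'=\epsilon^{v_i-1}\big(\partial_zf_i'^\circ(y(t),z_*)+O(\epsilon)\big).
\]
So the covectors $\epsilon^{1-v_i}df_i'(x_\epsilon)$ tend to independent combinations of the $dz_j$. These annihilate $T_{x'}N=\cT(x')$.
\end{proof}

\end{document}
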